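\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\title{A Short Proof of the Capacity Results for the K-User Broadcast Channel with Two Nested Multicast Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A common message is sent to all $K$ receivers of a discrete memoryless (DM) broadcast channel (BC), and a private message to $L$ of them. Salman and Varanasi determined the capacity region for classes of channels defined by less noisy and more capable relations. The proof of their main theorem combines the Csisz\'ar sum lemma, an information inequality of Nair and Wang, and Fourier--Motzkin elimination.

We give a short, self-contained proof of that theorem at full strength. One chain-rule recursion does the work of both lemmas and yields every inequality of the converse. One formula for the split rates replaces the elimination. The same two steps also prove their other two theorems.
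\end{abstract}

\section{Introduction}

In the DM BC with two nested multicast messages, each of the receivers $Y_1,\dots,Y_K$ must recover a common message $M_0$ of rate $R_0$. The first $L$ of them, called private receivers, must also recover a message $M_1$ of rate $R_1$. The others are called common receivers. The capacity results considered here hold under assumptions expressed through two orders of K\"orner and Marton \cite{KMorder}, in which $X$ denotes the channel input.

\begin{definition}
Receiver $Y$ is less noisy than $Z$, written $Z\prec Y$, when $I(U;Z)\le I(U;Y)$ for every $p(u,x)$.
\end{definition}

\begin{definition}
Receiver $Y$ is more capable than $Z$, written $Z\preceq Y$, when $I(X;Z)\le I(X;Y)$ for every $p(x)$.
\end{definition}

For $K=2$, K\"orner and Marton \cite{KM} showed that superposition coding \cite{Cover} is optimal for every channel. Diggavi and Tse \cite{DT} treated general $K$, with one private or one common receiver, under degradedness assumptions.

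Nair and El Gamal \cite{NEG} found that for $K=3$ and $L=1$ it can help to split $M_1$ and let a common receiver find $M_0$ indirectly through a satellite codeword. They obtained the capacity region when the private receiver is less noisy than one of the common receivers. To do so they matched an inner bound based on Marton coding with an outer bound based on the Csisz\'ar sum lemma \cite[Lemma 7]{CK}; see \cite[Propositions 5--7]{NEG}.

Salman and Varanasi \cite{SV} extended these results to arbitrary $K$ and $L$.\footnote{A journal version is \cite{SVj}. Theorem numbers and descriptions of proofs refer to \cite{SV}.} Their converses use the sum lemma, the less noisy inequality of Nair and Wang \cite[Lemma 1]{NW} and, in one case, the converse of \cite{KM}. Their inner bound is derived by an inductive Fourier--Motzkin elimination (FME) of the split rates. Inner bounds for more general message sets appear in \cite{RV}.

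\subsection{An Overview of Results}

We reprove Theorems 1--3 of \cite{SV} and keep their numbering. Theorem \ref{th:sup} gives three classes of channels for which superposition coding is optimal, and Theorem \ref{th:inner} is an inner bound for all channels. Theorem \ref{th:main} is the main result: the capacity region for the classes in which $M_1$ is split in two. The proofs rest on two observations.

First, the entropy $H(Y_k^n|M_0)$ of every receiver has an exact single-letter expansion relative to one reference receiver. Since it is an equality, it bounds both $R_0$ and $R_1$. The less noisy assumptions then only determine the sign of one single-letter difference.

Second, each layer of the code can carry the least part of $M_1$ that the private receivers require it to carry. These amounts are explicit and automatically nested, so no variable has to be eliminated.

The closest earlier argument is \cite[Proposition 6]{NEG}, which is the source of our auxiliary random variables and, for three receivers, of the bound \eqref{eq:a} below. Section \ref{sec:disc} gives further credits and compares the proofs. Apart from the law of large numbers, Fano's inequality and Carath\'eodory's theorem, we use only elementary properties of probability and entropy.

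Section \ref{sec:prelim} fixes notation, Section \ref{sec:main} contains the results, and Section \ref{sec:concl} concludes. Two routine steps, the random coding estimate and the closedness of the regions, are written out in Appendices \ref{app:code} and \ref{app:closed}.

\section{Preliminaries And Definitions}
\label{sec:prelim}

The channel $W(y_1,\dots,y_K|x)$ has finite alphabets and is used without feedback. Let $1\le L<K$, $\cS=[1:L]$ and $\cC=[L+1:K]$. A code of length $n$ maps independent uniform messages $M_0\in\mathcal M_0$ and $M_1\in\mathcal M_1$ to a word $X^n$. Its error probability is the probability that some receiver misses a message intended for it. A pair $(R_0,R_1)$ is achievable if there are codes whose error probability tends to zero and for which $\frac1n\log|\mathcal M_i|\to R_i$, $i=0,1$. The capacity region is the closure of the set of such pairs.

Rates are nonnegative and logarithms are binary. Auxiliary random variables are finite, and are independent of the channel outputs given $X$. For a Markov chain $U-V-X$ and any output $Y$, the chain rule gives
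\begin{equation}\label{eq:chain}
I(V;Y)=I(U;Y)+I(V;Y|U),\qquad I(X;Y|U)=I(V;Y|U)+I(X;Y|V).
\end{equation}
Both orders are reflexive. Applying their definitions for each value of $U$ gives
\begin{equation}\label{eq:cond}
Z\prec Y\ \Rightarrow\ I(V;Z|U)\le I(V;Y|U),\qquad
Z\preceq Y\ \Rightarrow\ I(X;Z|U)\le I(X;Y|U).
\end{equation}

To each code we attach the pair
\[
\rho_0=\frac1n\min_{k\in[1:K]} I(M_0;Y_k^n),\qquad
\rho_1=\frac1n\min_{s\in\cS} I(M_1;Y_s^n|M_0).
\]
By Fano's inequality, $(\rho_0,\rho_1)\to(R_0,R_1)$ along any sequence of codes achieving $(R_0,R_1)$. The regions of Theorems \ref{th:sup} and \ref{th:main} are closed (Appendix \ref{app:closed}). For a converse it therefore suffices to show that the pair $(\rho_0,\rho_1)$ of every code lies in the region.

\section{Main Results}
\label{sec:main}

All the converses follow from one lemma, which holds for every channel.

\begin{lemma}\label{lem}
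Fix a code and a reference receiver $T\in\{Y_1,\dots,Y_K\}$. There are random variables $U,V_1,\dots,V_K,X$, with $U-V_k-X$ for each $k$, such that
\begin{align}
\rho_0&\le I(V_k;Y_k)-I(V_k;T|U), && k\in[1:K], \label{eq:a}\\
\rho_1&\le I(X;Y_s|V_s)+I(V_s;T|U), && s\in\cS. \label{eq:b}
\end{align}
Consequently,
\begin{align}
\rho_0&\le I(U;Y_k) && \text{if } Y_k\prec T, \label{eq:c}\\
\rho_1&\le I(X;Y_s|U) && \text{if } s\in\cS \text{ and } T\prec Y_s, \label{eq:d}\\
\rho_0+\rho_1&\le I(X;Y_s) && \text{for all } s\in\cS. \label{eq:e}
\end{align}
\end{lemma}

\begin{proof}
Fix $k$ and write $Z=Y_k$, $A_i=(M_0,T^{i-1})$ and $B_i=Z_{i+1}^n$. Since $A_{i+1}=(A_i,T_i)$,
\begin{align}
H(Z_i^n|A_i)&=H(Z_i|A_i,B_i)+H(B_i|A_i)\nonumber\\
&=H(Z_i|A_i,B_i)+I(B_i;T_i|A_i)+H(Z_{i+1}^n|A_{i+1}). \label{eq:rec}
\end{align}
Let $Q$ be uniform on $[1:n]$ and independent of everything else. Put $U=(Q,A_Q)$ and $V_k=(U,B_Q)$, and let $X,Y_1,\dots,Y_K$ be the channel symbols at time $Q$. The variable $U$ is the same for all $k$ and is a function of $V_k$. No auxiliary contains an output at time $Q$, so by memorylessness the outputs have law $W(\cdot|X)$ given $X$ and the auxiliaries. Summing \eqref{eq:rec} over $i$ gives
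\begin{equation}\label{eq:id}
\tfrac1n H(Z^n|M_0)=H(Z|V_k)+I(V_k;T|U).
\end{equation}
Now \eqref{eq:a} follows from \eqref{eq:id} and $\frac1nH(Z^n)\le H(Z)$, while \eqref{eq:b} follows from \eqref{eq:id} and $\frac1nH(Z^n|M_0,M_1)=H(Z|X)$.

Put $\Delta_k=I(V_k;Y_k|U)-I(V_k;T|U)$. By \eqref{eq:chain}, these two bounds read
\[
\rho_0\le I(U;Y_k)+\Delta_k,\qquad \rho_1\le I(X;Y_s|U)-\Delta_s .
\]
By \eqref{eq:cond}, $\Delta_k\le0$ if $Y_k\prec T$, and $\Delta_s\ge0$ if $T\prec Y_s$. This proves \eqref{eq:c} and \eqref{eq:d}. Adding the two bounds with $k=s$ proves \eqref{eq:e}.
\end{proof}

\subsection{Superposition Coding}

\begin{theorem}\label{th:sup}
Suppose that one of the following holds.
\begin{itemize}
\item[(i)] Some $r\in\cS$ has $Y_r\preceq Y_s$ for all $s\in\cS$ and $Y_c\prec Y_r$ for all $c\in\cC$.
\item[(ii)] Some $j\in\cC$ has $Y_j\prec Y_k$ for all $k\in[1:K]$.
\item[(iii)] Some $j\in\cC$ has $Y_j\prec Y_c$ for all $c\in\cC$, and some $r\in\cS$ has $Y_r\preceq Y_s$ for all $s\in\cS$.
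\end{itemize}
Then the capacity region consists of the pairs that satisfy, for some $p(u,x)$ and all $c\in\cC$, $s\in\cS$,
\begin{equation}\label{eq:sup}
R_0\le I(U;Y_c),\qquad R_1\le I(X;Y_s|U),\qquad R_0+R_1\le I(X;Y_s).
\end{equation}
\end{theorem}

\begin{proof}
Achievability is Theorem \ref{th:inner} with every $U_c$ equal to $U$. For the converse in Case (i), take $T=Y_r$ in Lemma \ref{lem}. Then \eqref{eq:c} applies to every $c$, and \eqref{eq:d} gives $\rho_1\le I(X;Y_r|U)\le I(X;Y_s|U)$. In Case (ii), take $T=Y_j$. Then \eqref{eq:d} applies to every $s$, and \eqref{eq:c} gives $\rho_0\le I(U;Y_j)\le I(U;Y_c)$. In both cases the sum bound is \eqref{eq:e}.

In Case (iii), by \eqref{eq:cond}, only $c=j$ and $s=r$ matter in \eqref{eq:sup}. This is Theorem \ref{th:main} with $l=K$ and $V=U$. The present theorem is not used in proving Theorems \ref{th:inner} and \ref{th:main}.
\end{proof}

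\subsection{Rate-Splitting and Superposition Coding: The Inner Bound}

\begin{theorem}\label{th:inner}
For any channel and any Markov chain $U_K-U_{K-1}-\dots-U_{L+1}-X$, the capacity region contains every pair that satisfies, for all $s\in\cS$,
\begin{equation}\label{eq:inner}
\begin{aligned}
R_0&\le I(U_c;Y_c), && c\in\cC,\\
R_1&\le I(X;Y_s|U_K),\\
R_0+R_1&\le I(X;Y_s|U_c)+I(U_c;Y_c), && c\in\cC\setminus\{K\},\\
R_0+R_1&\le I(X;Y_s).
\end{aligned}
\end{equation}
The union of these regions is the capacity region in the three cases of Theorem \ref{th:sup}.
\end{theorem}

\begin{proof}
For $c\in\cC$ define
\begin{equation}\label{eq:split}
t_c=\max\Big\{0,\ R_1-\min_{s\in\cS}I(X;Y_s|U_c)\Big\}.
\end{equation}
By \eqref{eq:chain} and the second line of \eqref{eq:inner},
\[
0=t_K\le t_{K-1}\le\dots\le t_{L+1}\le R_1 .
\]
Moreover, for all $c\in\cC$ and $s\in\cS$,
\begin{equation}\label{eq:dec}
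R_0+t_c\le I(U_c;Y_c),\qquad R_1-t_c\le I(X;Y_s|U_c),\qquad R_0+R_1\le I(X;Y_s).
\end{equation}
The first of these is the first line of \eqref{eq:inner} if $t_c=0$, and follows from the third line otherwise. The second holds by \eqref{eq:split}, and the third is assumed.

Use a superposition code in which layer $U_c$ carries $M_0$ and the first $nt_c$ bits of $M_1$, and $X$ carries everything. Receiver $Y_c$ picks the most likely word of layer $U_c$, and each private receiver picks the most likely word of layer $X$. Appendix \ref{app:code} verifies that \eqref{eq:dec} suffices for reliable decoding. The last assertion holds because the union contains \eqref{eq:sup}.
\end{proof}

\begin{remark}
In \cite{SV} the polytope of each private receiver is projected separately and the projections are intersected. Formula \eqref{eq:split} gives one split that serves all private receivers at once, so projection and intersection need not be interchanged.
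\end{remark}

\subsection{Simple Rate-Splitting and the Main Theorem}

The variables $U$ and $V$ below are called $U_K$ and $U_l$ in \cite{SV}. In that notation they coincide when $l=K$, which is the reason for the last sentence of the theorem.

\begin{theorem}\label{th:main}
Let $l\in[L+1:K]$, $\cC_1=[L+1:l]$ and $\cC_2=[l+1:K]$. Suppose that $j\in\cC_1$ and $r\in\cS$ satisfy
\[
Y_j\prec Y_c\ \ (c\in\cC_1),\qquad Y_r\preceq Y_s\ \ (s\in\cS),\qquad Y_c\prec Y_r\ \ (c\in\cC_2).
\]
Then the capacity region consists of the pairs that satisfy, for some $U-V-X$,
\begin{align}
R_0&\le I(U;Y_c),\qquad c\in\cC_2, \label{eq:m1}\\
R_0&\le I(V;Y_j), \label{eq:m2}\\
R_1&\le I(X;Y_r|U), \label{eq:m3}\\
R_0+R_1&\le I(X;Y_r|V)+I(V;Y_j), \label{eq:m4}\\
R_0+R_1&\le I(X;Y_r). \label{eq:m5}
\end{align}
If $l=K$, the region is unchanged by requiring $V=U$.
\end{theorem}

\begin{proof}
\emph{Converse.} Apply Lemma \ref{lem} with $T=Y_r$ and put $V=V_j$. Bounds \eqref{eq:c}, \eqref{eq:d} and \eqref{eq:e} give \eqref{eq:m1}, \eqref{eq:m3} and \eqref{eq:m5} for $(\rho_0,\rho_1)$. By \eqref{eq:a} and \eqref{eq:chain},
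\[
\rho_0\le I(V;Y_j)-I(V;Y_r|U),\qquad
\rho_1\le I(X;Y_r|U)=I(V;Y_r|U)+I(X;Y_r|V).
\]
The first inequality implies \eqref{eq:m2}, and the sum of the two is \eqref{eq:m4}.

\emph{Reduction to $V=U$ when $l=K$.} Here \eqref{eq:m1} is void. Given a pair satisfying \eqref{eq:m2}--\eqref{eq:m5}, it suffices to find $U'$, for the same $X$, with $R_0\le I(U';Y_j)$ and $R_1\le I(X;Y_r|U')$. If $R_1\le I(X;Y_r|V)$, take $U'=V$. Otherwise, by \eqref{eq:m5}, there is $\lambda\in[0,1]$ with
\[
R_1=\lambda I(X;Y_r|V)+(1-\lambda)I(X;Y_r).
\]
Let $U'$ be $V$, erased independently with probability $1-\lambda$. Then $I(X;Y_r|U')=R_1$. Averaging \eqref{eq:m4} and \eqref{eq:m5} with weights $\lambda$ and $1-\lambda$ gives $R_0\le\lambda I(V;Y_j)=I(U';Y_j)$.

\emph{Achievability.} In Theorem \ref{th:inner}, take $U_c=V$ for $c\in\cC_1$ and $U_c=U$ for $c\in\cC_2$. If $l=K$, first arrange that $V=U$; thus $U_K=U$ in all cases. By \eqref{eq:cond}, inequalities \eqref{eq:m2}--\eqref{eq:m5} remain true when $j$ is replaced by any $c\in\cC_1$ and $r$ by any $s\in\cS$. Together with \eqref{eq:m1} they give \eqref{eq:inner}, whose third line for $c\in\cC_2$ is the sum of the first two.
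\end{proof}

\subsection{Relation to Earlier Proofs: A Discussion}
\label{sec:disc}

Identity \eqref{eq:id} is not new. It is a rearrangement of the Csisz\'ar sum lemma \cite{CK}, and proving that lemma by telescoping is an idea found in Kramer's note \cite{Kramer}. A similar entropy form is used by Lee and Chung \cite[Appendix B]{LC}. Nair and El Gamal \cite{NEG} obtain \eqref{eq:a} for $K=3$, $L=1$ and $T=Y_1$. For a degraded three-receiver class they also choose a split explicitly, at a corner point and by a case distinction.

The simplification lies in using \eqref{eq:id} for every receiver, in both directions, and with a free choice of $T$. In \cite{SV} the bounds are derived by separate chains of inequalities, and the Nair--Wang inequality is brought in to handle many receivers. That inequality is itself proved by exchanging past outputs one coordinate at a time, for each time index. Here $U$ does not depend on $k$, so further receivers cost nothing, and the $n$-letter part of all the converses is the single step \eqref{eq:rec}. The less noisy order enters the converse only through single-letter comparisons, and the converse of \cite{KM} is obtained rather than assumed.

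On the achievability side, \eqref{eq:split} replaces the two projection lemmas of \cite{SV} and the induction behind them. Even for $K=3$, it avoids the Marton coding and FME of the general inner bound from which \cite[Proposition 7]{NEG} is deduced. Indirect decoding, due to \cite{NEG}, takes the form of maximum likelihood decoding within a layer. Hence a single error estimate covers all receivers.

\section{Conclusion}
\label{sec:concl}

The three theorems of \cite{SV} follow from the recursion \eqref{eq:rec} and the split \eqref{eq:split}. The classes of channels are the same as in \cite{SV}. Lemma \ref{lem} holds without any ordering, but its variables $V_k$ need not form a Markov chain, so it does not decide whether Theorem \ref{th:inner} is tight for other channels.

\appendices

\section{Error Analysis for Theorem \ref{th:inner}}
\label{app:code}

We use the standard random coding union bound together with Markov's inequality, as in \cite{PPV}. Put $U_L=X$ and $t_L=R_1$, and let $U_{K+1}$ be constant. Fix $\theta\in(0,1)$. Let $m_0$ and $m_1$ be strings of $\lfloor\theta nR_0\rfloor$ and $\lfloor\theta nR_1\rfloor$ bits.

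\emph{Code.} Form a tree with its root at level $K+1$. A vertex at level $d\in[L:K]$ consists of $m_0$ and the first $\lfloor\theta nt_d\rfloor$ bits of $m_1$. Its parent is obtained by truncation, or is the root if $d=K$. Give the root the constant word. Working down the tree, draw the word of each vertex from the word of its parent through the memoryless channel $p(u_d|u_{d+1})$, with fresh randomness each time. The encoder sends the word of the leaf $(m_0,m_1)$.

Receiver $Y=Y_k$ uses level $d=\max\{k,L\}$. It chooses a vertex there whose word maximizes $p(y^n|u_d^n)=\prod_i p(y_i|u_{d,i})$, and reads its messages from that vertex.

\emph{Estimate.} Fix the messages sent and let $U_K^n,\dots,U_L^n$ be the words on their path. These words and $Y^n$ are jointly i.i.d.\ with the single-letter law. For $a>d$, let $N_a$ count the vertices of level $d$ whose last common ancestor with the correct vertex is at level $a$.

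Given the words on the correct path and $Y^n$, the word of such a vertex has law $\prod_i p(u_{d,i}|U_{a,i})$. Since $U_a-U_d-Y$ is a Markov chain, its expected likelihood is $p(Y^n|U_a^n)$. By Markov's inequality and the union bound, the probability that one of these vertices is at least as likely as the correct one is at most
\begin{equation}\label{eq:rcu}
\mathbb E\,\min\Big\{1,\ N_a\,\frac{p(Y^n|U_a^n)}{p(Y^n|U_d^n)}\Big\}.
\end{equation}
By the law of large numbers, $\frac1n$ times the logarithm of the ratio tends to $-I(U_d;Y|U_a)$ in probability.

A common receiver can err only through $a=K+1$. The cases to check are therefore the following.
\[
\begin{array}{c|c|c|c}
\text{receiver} & a & \text{rate } R & I(U_d;Y|U_a)\\ \hline
c\in\cC & K+1 & R_0+t_c & I(U_c;Y_c)\\
s\in\cS & c\in\cC & R_1-t_c & I(X;Y_s|U_c)\\
s\in\cS & K+1 & R_0+R_1 & I(X;Y_s)
\end{array}
\]
In each row $N_a\le 2^{\theta nR+1}$, and $N_a=0$ if $R=0$. If $R>0$, then \eqref{eq:dec} gives $\theta R<I(U_d;Y|U_a)$. Either way, \eqref{eq:rcu} tends to zero. There are finitely many cases, so the error probability averaged over the random code tends to zero. Hence $(\theta R_0,\theta R_1)$ is achievable, and we let $\theta\to1$.

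\section{Closedness of the Regions}
\label{app:closed}

We bound the auxiliary alphabets in two steps, as in \cite[Section III-C]{NEG}. By Carath\'eodory's theorem, a convex combination of points of $\mathbb R^m$ is a convex combination of at most $m+1$ of them.

The bounds \eqref{eq:m1}--\eqref{eq:m5} depend on $p(u)p(v|u)p(x|v)$ only through $p(x)$ and the $2K$ numbers $H(Y_k|U)$ and $H(Y_k|V)=H(Y_k|U,V)$. These are all averages with respect to $p(u)$. We may thus replace $p(u)$ by a law on at most $|\mathcal X|+2K+1$ points without changing them.

Next, for each remaining $u$, the law $p(x|u)$ and the $K$ numbers $H(Y_k|V,U=u)$ are averages with respect to $p(v|u)$. Replace $p(v|u)$ by a law on at most $|\mathcal X|+K+1$ points that preserves them, keeping $p(x|v)$ fixed. The Markov chain and all the bounds are unchanged, and both alphabets now have bounded size.

The region is therefore a union over a compact set of distributions, on which the bounds are continuous, so it is closed. For \eqref{eq:sup} the first step alone gives the same conclusion.

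\begin{thebibliography}{99}

\bibitem{KMorder}
J.~K\"orner and K.~Marton, ``Comparison of two noisy channels,'' in \emph{Topics in Information Theory (Keszthely, 1975)}. North-Holland, 1977, pp.~411--423.

\bibitem{KM}
J.~K\"orner and K.~Marton, ``General broadcast channels with degraded message sets,'' \emph{IEEE Trans. Inf. Theory}, vol.~23, no.~1, pp.~60--64, 1977.

\bibitem{Cover}
T.~M. Cover, ``Broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~18, no.~1, pp.~2--14, 1972.

\bibitem{DT}
S.~N. Diggavi and D.~Tse, ``On opportunistic codes and broadcast codes with degraded message sets,'' in \emph{Proc. IEEE Information Theory Workshop}, 2006, pp.~227--231.

\bibitem{NEG}
C.~Nair and A.~El~Gamal, ``The capacity region of a class of three-receiver broadcast channels with degraded message sets,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~10, pp.~4479--4493, 2009; arXiv:0712.3327.

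\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, pp.~339--348, 1978.

\bibitem{SV}
M.~Salman and M.~K. Varanasi, ``Capacity results for the K-user broadcast channel with two nested multicast messages,'' arXiv:1812.10520, 2018.

\bibitem{SVj}
M.~Salman and M.~K. Varanasi, ``Capacity results for classes of partially ordered K-user broadcast channels with two nested multicast messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~1, pp.~65--81, 2020.

\bibitem{NW}
C.~Nair and Z.~V. Wang, ``The capacity region of the three receiver less noisy broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~7, pp.~4058--4062, 2011.

\bibitem{RV}
H.~Romero and M.~K. Varanasi, ``Rate splitting, superposition coding and binning for groupcasting over the broadcast channel: A general framework,'' arXiv:2011.04745, 2020.

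\bibitem{Kramer}
G.~Kramer, ``Teaching IT: An identity for the Gelfand--Pinsker converse,'' \emph{IEEE Inf. Theory Soc. Newsletter}, vol.~61, no.~4, 2011.

\bibitem{LC}
S.-H. Lee and S.-Y. Chung, ``Capacity of a class of multicast tree networks,'' arXiv:1005.2710, 2010.

\bibitem{PPV}
Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, pp.~2307--2359, 2010.

\end{thebibliography}

\end{document}
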